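\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\SSi}{\mathrm{SS}}
\newcommand{\ssj}{\mathrm{ss}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\cl}{\colon}

\title[Gromov-Eliashberg along coisotropic submanifolds]
{The Gromov-Eliashberg theorem along coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

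\begin{abstract}
In the Gromov-Eliashberg theorem a sequence of symplectic maps is assumed to
converge on an open set. We show that convergence on a coisotropic disc $N$ is
enough, provided that a tube around a collar of $\partial N$ is not sent back to
the point under consideration. The limit then preserves the symplectic form as
soon as it has an injective differential at that point. No ambient limit is
required, and the tube may shrink to $N$, as long as its width is large compared
with the square of the error on $N$. This order is optimal in codimension at
least two, and the statement fails for all non coisotropic subspaces of dimension
at least two. The proof combines a Lagrangian suspension with the involutivity of
the microsupport.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorem of Gromov and Eliashberg~\cite{E87,Gr86}, a diffeomorphism which
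is a uniform limit of symplectic maps is itself symplectic. In~\cite{Gu13},
S.~Guillermou obtains this result from the involutivity theorem of Kashiwara and
Schapira~\cite{KS90} (see also~\cite[Part~7]{Gu23}). In this paper we ask how
small the set of convergence can be.

Let us review what is known. Ekeland and Hofer~\cite{EH89} observed that it is
enough for the limit of a sequence of symplectic embeddings to be differentiable
at one point. Laudenbach and Sikorav~\cite{LS94} proved that a smooth embedding
which is a uniform limit of Lagrangian embeddings of a \emph{closed} manifold in
$\R^{2n}$ is Lagrangian. Locally this is false (see Section~\ref{sec:examples}),
and the local results on submanifolds concern symplectic \emph{homeomorphisms}.
After work of Opshtein~\cite{Op09} on hypersurfaces, Humili\`ere, Leclercq and
Seyfaddini~\cite{HLS15} proved that a smooth image of a coisotropic submanifold
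$N$ by such a homeomorphism is coisotropic. Other proofs and extensions are given
in~\cite{Us19,GV24,AIKL25}. The closest result to ours is due to Buhovsky and
Opshtein~\cite[Prop.~7]{BO16}: if a symplectic homeomorphism restricts to a
diffeomorphism from $N$ to a smooth submanifold, then this restriction preserves
the symplectic form. In all these local results the sequence converges on a
neighborhood of $N$ and its limit is injective there. We remove both assumptions.

\smallskip

Let $(E,\omega)$ be $\R^{2n}$ with its standard symplectic and Euclidean
structures. For $X\subset E$ and $\delta>0$ we write $X(\delta)$ for the open
$\delta$-neighborhood of $X$ in $E$, and $\|\cdot\|_X$ for the supremum norm on
$X$. Let $C\subset E$ be a linear subspace. Let $N$ be a compact convex
neighborhood of $0$ in $C$ and $\partial N$ its boundary in $C$.

\begin{theorem}\label{thm:main}
Let $C$ be coisotropic. Let $\varepsilon_k,\delta_k$ be positive numbers and let
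$\varphi_k\cl N(\delta_k)\to E$, $k\geq1$, and $\varphi_\infty\cl N\to E$ be
maps. We assume
\begin{itemize}
\item[(i)] each $\varphi_k$ is a symplectic embedding of class $C^1$,
\item[(ii)] $\|\varphi_k-\varphi_\infty\|_N\leq\varepsilon_k$, where
 $\varepsilon_k\to0$ and $\varepsilon_k^2/\delta_k\to0$,
\item[(iii)] $\varphi_\infty$ is differentiable at $0$, its differential
 $T\cl C\to E$ at $0$ is injective, and
 $\varphi_\infty(x)\neq\varphi_\infty(0)$ for $x\neq0$,
\item[(iv)] there exist a neighborhood $A$ of $\partial N$ in $N$ and a
 neighborhood $U$ of $\varphi_\infty(0)$ in $E$ such that
 $\varphi_k(A(\delta_k))\cap U=\emptyset$, for all $k$.
\end{itemize}
Then $\omega(Tu,Tv)=\omega(u,v)$, for all $u,v\in C$.
\end{theorem}

Nothing is assumed to converge outside $N$. When $\delta_k$ is constant, (ii)
only says that $\varphi_k\to\varphi_\infty$ uniformly on $N$. For example, (iv)
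follows from (iii) if the $\varphi_k$ are Hamiltonian diffeomorphisms supported in
a fixed compact set disjoint from $\partial N$. It also holds, after discarding
finitely many terms, if the sequence converges uniformly near $\partial N$. This
gives the following consequence.

\begin{corollary}\label{cor:limit}
Let $(M,\omega)$, $(M',\omega')$ be symplectic manifolds of the same dimension.
Let $\varphi_\infty\cl M\to M'$ be a locally uniform limit of $C^1$ symplectic
embeddings, not necessarily injective. Let $S\subset M$ be a smooth coisotropic
submanifold. If $\varphi_\infty|_S$ has an injective differential $T$ at a point
$x$, then $T^*\omega'=\omega|_{T_xS}$.
\end{corollary}

The case $S=M$ contains the Gromov-Eliashberg theorem in the form
of~\cite[Thm.~1.1]{Gu13} (see Remark~\ref{rem:GE}). The case where
$\varphi_\infty$ is a homeomorphism, smooth on $S$,
is~\cite[Prop.~7]{BO16}. We also obtain a rigidity theorem at the boundary of a
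domain, in which the convergence need not be uniform up to the boundary.

\begin{corollary}\label{cor:boundary}
Let $\Omega\subset M$ be an open set with smooth boundary. Let
$\varphi_\infty\cl\ol\Omega\to M'$ be a continuous map whose restriction to
$\Omega$ is a locally uniform limit of $C^1$ symplectic embeddings. If
$\varphi_\infty|_{\partial\Omega}$ has an injective differential $T$ at a point
$x$, then $T^*\omega'=\omega|_{T_x\partial\Omega}$.
\end{corollary}

The next result shows that Theorem~\ref{thm:main} singles out the coisotropic
subspaces, and that the exponent in~(ii) is the right one. (For $\dim C\leq1$ the
conclusion of Theorem~\ref{thm:main} is empty.)

\begin{theorem}\label{thm:sharp}
{\rm(a)} If $C$ is not coisotropic and $\dim C\geq2$, then the conclusion of
Theorem~\ref{thm:main} fails for a sequence satisfying {\rm(i)--(iv)}, with
$\delta_k$ constant and $\varphi_\infty$ a smooth embedding.

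\noindent
{\rm(b)} If $C$ is coisotropic of codimension at least $2$, then
Theorem~\ref{thm:main} becomes false when the condition
$\varepsilon_k^2/\delta_k\to0$ is replaced by $\varepsilon_k^2/\delta_k=O(1)$.
\end{theorem}

For $C=E$ the hypothesis~(iv) and the condition on $\delta_k$ can be arranged by
shrinking $N$. One case is left undecided: when $C$ is a hyperplane, we do not
know whether they can be omitted.

\subsection*{Main ingredients of the proof}
We keep three ideas from~\cite{Gu13}. Lagrangian submanifolds are quantized by
sheaves, using~\cite{GKS12}. A limit sheaf is defined as the cone of the morphism
from a direct sum to a product, and the involutivity theorem is applied to it. The
non triviality of the limit comes from a parity argument.

We carry out this last step without cut-off lemmas, by studying the cohomology of
a sheaf between two graphs. This is in the spirit of Chekanov's local Floer
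homology~\cite{Ch98}. It leads to Proposition~\ref{prop:limit}: if images of a
Lagrangian plane by symplectomorphisms converge, with odd multiplicity, to a
linear subspace $P$, then $P$ is Lagrangian.

\subsection*{Idea of the proof}
By a product argument it is enough to see that $T(L)$ is Lagrangian, for any
Lagrangian subspace $L\subset C$. We extend $\varphi_k$ to a symplectomorphism of
$E$. We cannot apply Proposition~\ref{prop:limit} to $\varphi_k(L)$, because the
part of $L$ outside $N$ may come back to $\varphi_\infty(0)$ in an arbitrary way.
The examples of Theorem~\ref{thm:sharp}~(b) show that this really happens.

The main point is to move these returning sheets away in two additional
dimensions. Let $K$ be a function on $L$ which goes from $1$ to $0$ across the
collar $A$. In $E\times T^*\R$, with coordinates $(s;\sigma)$ on the last factor,
we consider the graph of the differential of $\sqrt{\delta_k}\,s\,(K-1)$. Its
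inner part lies at the height $\sigma=0$ and its outer part at the height
$\sigma=-\sqrt{\delta_k}$. For small $s$, the part joining them lies over
$A(\delta_k)$, and by~(iv) it is sent far from $\varphi_\infty(0)$. At any scale
between $\varepsilon_k$ and $\sqrt{\delta_k}$ we thus see only the inner part,
and it looks like $T(L)\times\R$.

Sections~\ref{sec:sheaves} and~\ref{sec:approx} recall known material.
Proposition~\ref{prop:limit} is proved in Sections~\ref{sec:graphs}
and~\ref{sec:limit}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.
Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}.

\section{Microlocal theory of sheaves}\label{sec:sheaves}

We set $\cor=\Z/2\Z$ and we let $\Der(\cor_X)$ be the unbounded derived category
of sheaves of $\cor$-vector spaces on a manifold $X$. The microsupport of
$F\in\Der(\cor_X)$ is denoted by $\SSi(F)$. Our reference is~\cite{KS90}. For the
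extension to unbounded complexes of the results quoted below,
see~\cite{RS18,GV24}. Cohomology over an open set commutes with products, and
cohomology over a compact set commutes with direct sums.

Let $V=\R^m$. We use coordinates $(q;p)$ on $T^*V$ and $t$ on $\R$. For
$F\in\Der(\cor_{V\times\R})$ we define a closed subset of $T^*V\times\R$ by
$$
\ssj(F)=\{(q,p,t);\ (q,t;-p,1)\in\SSi(F)\}.
$$
For a smooth function $u$ on $V$ we set $j^1u(q)=(q,du(q),u(q))$. By the
definition of the microsupport, $j^1u(q)\notin\ssj(F)$ implies that
$\rsect_{\{t\geq u\}}F$ has a zero stalk at $(q,u(q))$.

For a sequence of sets $X_k$ we write
$\limsup X_k=\bigcap_l\ol{\bigcup_{k\geq l}X_k}$.

\begin{proposition}[{\cite[Exe.~V.7]{KS90}, \cite{Gu13,GV24}}]\label{prop:sslim}
Let $F_k\in\Der(\cor_{V\times\R})$, $k\geq1$, and let $F_\infty$ be a cone of
$\bigoplus_kF_k\to\prod_kF_k$. Then $\ssj(F_\infty)\subset\limsup\ssj(F_k)$.
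\end{proposition}

We use the involutivity theorem in the following special case.

\begin{theorem}[{\cite[Thm.~6.5.4]{KS90}, \cite{GV24}}]\label{thm:invol}
Let $P\subset T^*V$ be a linear subspace of dimension $m$ and let
$F\in\Der(\cor_{V\times\R})$. If $\emptyset\neq\ssj(F)\subset P\times\R$, then
$P$ is Lagrangian.
\end{theorem}

Indeed $\SSi(F)$ is involutive, so the conic submanifold over $P\times\R$ is
coisotropic at some point, and this forces $P$ to be coisotropic
(see~\cite[\S4]{Gu13}).

\begin{theorem}[\cite{GKS12}]\label{thm:GKS}
Let $\Lambda\subset T^*V$ be the image of the zero section by a compactly
supported Hamiltonian diffeomorphism and let $S\cl\Lambda\to\R$ be a primitive of
$p\,dq$. Then there exists $F\in\Der(\cor_{V\times\R})$ such that
$\ssj(F)=\{(z,S(z));\ z\in\Lambda\}$ and $F$ is simple.
\end{theorem}

This sheaf is the image of the constant sheaf on a half-space $\{t\geq t_0\}$ by
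the quantization of the homogeneous lift of the isotopy. We need only one
consequence of simpleness (see~\cite[Def.~7.5.4]{KS90}): if $\Lambda$ meets the
zero section transversally at $(q;0)$ and $a=S(q;0)$, then the total cohomology
of $(\rsect_{\{t\geq a\}}F)_{(q,a)}$ has dimension $1$.

For smooth functions $u'\leq u$ on $V$, equal outside a compact set, we consider
the relative cohomology
$$
H(u',u;F)=H^*(\{t<u\},\{t<u'\};F).
$$
By excision it only depends on the locally closed set $\{u'\leq t<u\}$. The
non-characteristic deformation lemma (\cite[Prop.~2.7.2]{KS90}, \cite{RS18}),
applied to the open sets $\{t<u_\lambda\}$ below, gives the following statement.

\begin{lemma}\label{lem:morse}
We set $u_\lambda=(1-\lambda)u'+\lambda u$. If $j^1u_\lambda(q)\notin\ssj(F)$ for
all $\lambda\in[0,1[$ and all $q\in\supp(u-u')$, then $H(u',u;F)=0$.
\end{lemma}

\section{Approximation of symplectic maps}\label{sec:approx}

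\begin{lemma}\label{lem:approx}
Let $\Omega\subset E$ be a convex open set, $Z\subset\Omega$ a compact set and
$\varphi\cl\Omega\to E$ a $C^1$ symplectic embedding. For any $\eta>0$ there is a
smooth compactly supported Hamiltonian diffeomorphism $\Phi$ of $E$ such that
$\|\Phi-\varphi\|_Z\leq\eta$. If $\varphi$ is smooth, we can have $\Phi=\varphi$
on $Z$.
\end{lemma}
\begin{proof}
The last assertion is the extension after restriction principle of~\cite{EH89}
(see also~\cite[App.~A]{Sc05}). We reduce to it as in~\cite[\S6]{Gu13}. We choose
convex open sets with $Z\subset\Omega_2\Subset\Omega_1\Subset\Omega$. A
mollification $\varphi'$ of $\varphi$ is $C^1$-close to $\varphi$ on
$\ol{\Omega_1}$, hence is an embedding there. The closed form
$\varphi'^*\omega-\omega$ is uniformly small, and so is its radial primitive.
Moser's argument gives a smooth embedding $\theta\cl\Omega_2\to\Omega_1$,
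uniformly close to the inclusion, such that $\varphi'\circ\theta$ is symplectic.
We apply the last assertion to $\varphi'\circ\theta$.
\end{proof}

\section{Cohomology between two graphs}\label{sec:graphs}

We let $D\subset V$ be the closed unit ball and we fix $\rho>0$. We choose smooth
functions $\beta,\beta_1\cl V\to[0,1]$ supported in the interior of $D$, with
$\beta=1$ on $\{|q|\leq1/2\}$ and $\beta_1=1$ near $\supp\beta$. We let
$\kappa>0$ be such that
\begin{equation}\label{eq:kappa}
7\kappa\,(2\|d\beta\|_V+\|d\beta_1\|_V)\leq\rho .
\end{equation}
For $\alpha,a\in\R$ we set $u_{\alpha,a}=\alpha+(a-\alpha)\beta$. This function
is non decreasing in $\alpha$ and in $a$.

In this section $\Lambda$, $S$ and $F$ are as in Theorem~\ref{thm:GKS}, and we
omit $F$ from the notation $H(u',u;F)$. We assume that
\begin{equation}\label{eq:gap}
\Lambda\cap\{1/2\leq|q|\leq1,\ |p|\leq\rho\}=\emptyset ,
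\end{equation}
that $\Lambda$ meets the disc $D$ of the zero section transversally, and that $S$
is injective on $\Lambda\cap D$. We set $\Sigma=S(\Lambda\cap D)$. This finite set
ignores all intersections of $\Lambda$ with the zero section outside $D$.

\begin{lemma}\label{lem:windows}
Let $\alpha'\leq\alpha\leq a<b$, with $b-\alpha'\leq7\kappa$.
\begin{itemize}
\item[(i)] If $\Sigma\cap[a,b[$ is empty, then $H(u_{\alpha,a},u_{\alpha,b})=0$.
 If it has one element, then $H(u_{\alpha,a},u_{\alpha,b})$ has dimension $1$.
\item[(ii)] The restriction morphism
 $H(u_{\alpha,a},u_{\alpha,b})\to H(u_{\alpha',a},u_{\alpha',b})$ is an
 isomorphism.
\end{itemize}
\end{lemma}
\begin{proof}
(i-a) Let $c\in[a,b]$ and $q\in D$. By~\eqref{eq:kappa} we have
$|du_{\alpha,c}|\leq\rho$. If $j^1u_{\alpha,c}(q)\in\ssj(F)$,
then~\eqref{eq:gap} gives $|q|<1/2$. Hence $(q;0)\in\Lambda$ and $c=S(q;0)$. The
first assertion now follows from Lemma~\ref{lem:morse}.

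\smallskip\noindent
(i-b) For the second one we can assume, by~(i-a), that $a=S(q_0;0)\in\Sigma$. We
set $u=u_{\alpha,a}$. By~(i-a) the group $H(u,u+\varepsilon\beta)$ does not
depend on $\varepsilon\in\,]0,b-a]$. Let $\gamma$ be a smooth function with
$0\leq\gamma\leq\beta$ and $\gamma=1$ near $q_0$. On the compact set
$\supp(\beta-\gamma)$ the map $j^1u$ avoids the closed set $\ssj(F)$. For small
$\varepsilon$, Lemma~\ref{lem:morse} thus gives
$H(u+\varepsilon\gamma,u+\varepsilon\beta)=0$, and
$H(u,u+\varepsilon\beta)\to H(u,u+\varepsilon\gamma)$ is an isomorphism. The sets
$\{u\leq t<u+\varepsilon\gamma\}$ so obtained form a basis of neighborhoods of
$(q_0,a)$ in $\{t\geq u\}$. Hence our group is the cohomology of
$(\rsect_{\{t\geq a\}}F)_{(q_0,a)}$, which has dimension $1$.

\smallskip\noindent
(ii) For $c=a,b$ we set $v_c=u_{\alpha',c}+(\alpha-\alpha')(\beta_1-\beta)$. Then
$u_{\alpha',c}\leq v_c\leq u_{\alpha,c}$, and $v_c=u_{\alpha,c}$ where
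$\beta_1=1$. The morphism factors as
$$
H(u_{\alpha,a},u_{\alpha,b})\to H(v_a,v_b)\to H(u_{\alpha',a},u_{\alpha',b}),
$$
and the first arrow is an isomorphism by excision. The function $\beta_1-\beta$ is
supported in $\{1/2\leq|q|\leq1\}$. By~\eqref{eq:kappa}, \eqref{eq:gap} and
Lemma~\ref{lem:morse} we have $H(u_{\alpha',c},v_c)=0$ for $c=a,b$. So the second
arrow is also an isomorphism.
\end{proof}

The pair of functions in the next statement does not depend on $\Lambda$. We set
\begin{equation}\label{eq:w}
w'=u_{-3\kappa,-\kappa},\qquad w=u_{-3\kappa,3\kappa}.
\end{equation}

\begin{proposition}\label{prop:nonzero}
We assume that $\Sigma$ has an odd number of elements and that no two of them
differ by exactly $3\kappa$. Then, after a translation of $F$ in the variable $t$,
the restriction morphism $H(w',w)\to H(w'-\kappa,w-\kappa)$ is non zero.
\end{proposition}
\begin{proof}
(A) For a given $\alpha$ we set $W_\alpha(a)=H(u_{\alpha,\alpha},u_{\alpha,a})$,
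where $a\in[\alpha,\alpha+6\kappa]$. For $a<b$ we have an exact triangle of graded
vector spaces
\begin{equation}\label{eq:triangle}
H(u_{\alpha,a},u_{\alpha,b})\to W_\alpha(b)\to W_\alpha(a)\xrightarrow{+1}.
\end{equation}
By Lemma~\ref{lem:windows}~(i), $W_\alpha$ is a persistence module of finite type,
with $W_\alpha(\alpha)=0$. It is a direct sum of interval modules. The intervals
are of the form $]x,y]$ or $]x,\alpha+6\kappa]$, with $x,y$ in
$\Sigma\cap[\alpha,\alpha+6\kappa[$, and each element of this last set occurs
exactly once. In the first case we say that $x$ and $y$ are \emph{paired} in
$W_\alpha$.

\smallskip\noindent
(B) This relation does not depend on $\alpha$, as long as
$\alpha<x<y<\alpha+6\kappa$. Indeed, for $a<b$ in
$[\alpha,\alpha+6\kappa]\setminus\Sigma$, let $\pi(a,b)$ be the number of pairs
contained in $]a,b[$. By~\eqref{eq:triangle} we have
$$
\dim H(u_{\alpha,a},u_{\alpha,b})=\#(\Sigma\,\cap\,]a,b[)-2\pi(a,b).
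$$
Hence $\pi(a,b)$ is independent of $\alpha$, by Lemma~\ref{lem:windows}~(ii). Now
$x$ and $y$ are paired if and only if
$$
\pi(x-\eta,y+\eta)-\pi(x+\eta,y+\eta)-\pi(x-\eta,y-\eta)+\pi(x+\eta,y-\eta)=1
$$
for small $\eta>0$, and the claim follows.

\smallskip\noindent
(C) We call $x,y\in\Sigma$ \emph{partners} if $0<|x-y|<3\kappa$ and they are
paired. All partners of $x$ are seen in $W_{x-3\kappa}$, so $x$ has at most one.
Since $\#\Sigma$ is odd, some $x\in\Sigma$ has no partner. We translate $F$ so
that $x=0$, and we take $\alpha=-3\kappa$. As $\alpha\notin\Sigma$, the interval
$]0,3\kappa]$ occurs in $W_\alpha$. Thus there exists $\xi\in W_\alpha(3\kappa)$
whose image is non zero in $W_\alpha(2\kappa)$ and zero in $W_\alpha(-\kappa)$.

By~\eqref{eq:triangle}, $\xi$ comes from some $\theta\in H(w',w)$. The image of
$\theta$ in $H(u_{\alpha,-2\kappa},u_{\alpha,2\kappa})$ is non zero, because it is
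sent to the image of $\xi$ in $W_\alpha(2\kappa)$. By
Lemma~\ref{lem:windows}~(ii) it remains non zero in
$H(u_{\alpha-\kappa,-2\kappa},u_{\alpha-\kappa,2\kappa})$. This group is
$H(w'-\kappa,w-\kappa)$.
\end{proof}

\section{Limits of Lagrangian planes}\label{sec:limit}

\begin{proposition}\label{prop:limit}
Let $P\subset\R^{2m}$ be a linear subspace of dimension $m$. Let $V$ be a
Lagrangian subspace with $P\cap V=\{0\}$ and let $D$ be its closed unit ball. For
$k\geq1$ let $\Lambda_k$ be the image of a Lagrangian subspace by a smooth
symplectomorphism of $\R^{2m}$. We assume
\begin{itemize}
\item[(i)] $\limsup\Lambda_k\subset P$,
\item[(ii)] for large $k$, the intersection number of $\Lambda_k$ and $D$ is $1$
 modulo $2$.
\end{itemize}
Then $P$ is Lagrangian.
\end{proposition}

By~(i), $\Lambda_k$ avoids $\partial D$ for large $k$, so that~(ii) makes sense.

\begin{proof}
(A) We identify $\R^{2m}$ with $T^*V$. We can write $\Lambda_k=\Psi_k(V)$ for a
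symplectomorphism $\Psi_k$. By Lemma~\ref{lem:approx}, $\Psi_k^{-1}$ coincides on
the ball of radius $k$ with a compactly supported Hamiltonian diffeomorphism.
Changing $\Lambda_k$ outside this ball, we may therefore assume that it is as in
Theorem~\ref{thm:GKS}. We let $S_k$ and $F_k$ be the corresponding function and
sheaf.

Since $P\cap V=\{0\}$, there exists $\rho>0$ such that $P$ does not meet
$\{1/2\leq|q|\leq1,\ |p|\leq\rho\}$. Discarding finitely many terms, we may assume
that all $\Lambda_k$ satisfy~\eqref{eq:gap} and~(ii). We may also assume that
$\Lambda_k$ is transversal to $D$ and that $S_k$ is injective on
$\Lambda_k\cap D$. For this it is enough to translate the fibers by $dg_k$, where
$g_k$ is a generic, sufficiently small function with compact support.

By~(ii) the sets $\Sigma_k=S_k(\Lambda_k\cap D)$ have odd cardinality. We choose
$\kappa$ satisfying~\eqref{eq:kappa} and such that $3\kappa$ is not a difference
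of two elements of any $\Sigma_k$. By Proposition~\ref{prop:nonzero}, after
translating $F_k$ in $t$ and shifting it in degree, we find
$\theta_k\in H^0(w',w;F_k)$ with a non zero image in
$H^0(w'-\kappa,w-\kappa;F_k)$.

\smallskip\noindent
(B) Let $F_\infty$ be a cone of $\bigoplus_kF_k\to\prod_kF_k$. By~(i) and
Proposition~\ref{prop:sslim} we have $\ssj(F_\infty)\subset P\times\R$. By
Theorem~\ref{thm:invol} it only remains to see that $\ssj(F_\infty)$ is not empty.

Assume that it is empty. Then $H(w',w;F_\infty)=0$ by Lemma~\ref{lem:morse}. So
the class $(\theta_k)_k\in H^0(w',w;\prod_kF_k)$ comes from a class
$\theta\in H^0(w',w;\bigoplus_kF_k)$. We consider the compact sets
\begin{align*}
Z&=\{(q,t);\ q\in D,\ -5\kappa\leq t\leq w(q)-\kappa\}\subset\{t<w\},\\
Z'&=\{(q,t);\ q\in D,\ -5\kappa\leq t\leq w'(q)-\kappa\}\subset\{t<w'\}.
\end{align*}
The restriction of $\theta$ to $(Z,Z')$ belongs to $\bigoplus_kH^0(Z,Z';F_k)$.
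Hence $\theta_k$ restricts to zero in $H^0(Z,Z';F_k)$ for large $k$. On the other
hand, the interiors of $Z$ and $Z'$ differ exactly by the set
$\{w'-\kappa\leq t<w-\kappa\}$. By excision, the restriction from $H^0(w',w;F_k)$
to $H^0(w'-\kappa,w-\kappa;F_k)$ factors through $H^0(Z,Z';F_k)$. This
contradicts the choice of $\theta_k$.
\end{proof}

\section{Counterexamples}\label{sec:examples}

Here we prove Theorem~\ref{thm:sharp}. Both examples use the classical twisting of
Nash and Gromov~\cite{Gr86}. Twisted discs similar to those in~(b) appear
in~\cite[\S2]{BO16}.

\subsection{Non coisotropic subspaces}
The symplectic orthogonal of $C$ is not isotropic, so it contains a symplectic
plane. In suitable linear symplectic coordinates we thus have $E=W\times\C$ and
$C\subset W\times\{0\}$. We write $z=x+iy$ for the coordinate on $\C$, and we
define Hamiltonian vector fields by $\iota_{X_H}\omega=dH$.

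Since $\dim C\geq2$, we can find a linear function $b$ on $W$ and a smooth
function $a$, supported in a small ball centered at $0$, such that
$d(a^2)\wedge db$ is non zero on $C$ at $0$. Let $\chi$ be a function on $\C$ with
small support, equal to $1$ near $0$. For $\lambda>0$ we let $\varphi_k$ be the
time $1$ map of
$$
H_k(w,z)=\lambda\,k^{-1/2}\,a(w)\,\chi(z)\,\bigl(x\cos kb(w)+y\sin kb(w)\bigr).
$$
Where $\chi=1$, a direct computation shows that
$z=-i\lambda k^{-1/2}\zeta\,e^{ikb(w)}$, with $\zeta$ real, gives a solution of
Hamilton's equations as soon as
$$
\dot w=-\lambda^2\zeta\,a(w)X_b,\qquad\dot\zeta=a(w).
$$
(Note that $b(w)$ is constant along the solutions.) This system does not involve
$k$. Let $f(w)$ be the first component, at time $1$, of the solution starting from
$(w,0)$. Then $\varphi_k(w,0)=(f(w),O(k^{-1/2}))$, uniformly in $w$. Moreover $f$
is the identity outside $\supp a$, and
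$f=\id-\frac{\lambda^2}{2}a^2X_b+O(\lambda^4)$ in the $C^1$ norm. For small
$\lambda$ it is therefore a diffeomorphism of $W$, and
$$
f^*\omega-\omega=-\tfrac{\lambda^2}{2}\,d(a^2)\wedge db+O(\lambda^4)
$$
is non zero on $C$ at $0$. We set $\varphi_\infty=(f,0)|_N$. Then (i)--(iii) hold
with $\delta_k$ constant. If this constant and the supports of $a$ and $\chi$ are
small, (iv) also holds, because the $\varphi_k$ are the identity on a fixed
neighborhood of $\partial N$. This proves~(a).

\subsection{Coisotropic subspaces of codimension at least two}
In suitable linear symplectic coordinates we have $E=\R^4\times E'$ and
$C=\{y_1=y_2=0\}\times C'$, where $\R^4$ has the form
$dx_1\wedge dy_1+dx_2\wedge dy_2$. We choose $R$ such that $x_2+R\geq1$ on $N(1)$.
On the set $\{x_2+R>0,\ |y_2|<\pi/k\}$ we define a map to $\C^2\times E'$ by
$$
\varphi_k(x,y,w)=\Bigl(x_1+i(x_2+y_1),\
\sqrt{\tfrac{2(x_2+R)}{k}}\;e^{ik(x_1+y_2)},\ w\Bigr).
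$$
It is injective. It is symplectic, because
$$
dx_1\wedge d(x_2+y_1)+dx_2\wedge d(x_1+y_2)=dx_1\wedge dy_1+dx_2\wedge dy_2 .
$$
For a small constant $c>0$ it is defined on $N(\delta_k)$, where $\delta_k=c/k$.
We set $\varphi_\infty(x,0,w)=(x_1+ix_2,0,w)$. Then
$\varphi_k(x,y,w)=\varphi_\infty(x,0,w)+O(k^{-1/2})$ on the whole of
$N(\delta_k)$. So (i), (iii) and, for large $k$, (iv) are satisfied, and we can
take $\varepsilon_k^2$ proportional to $\delta_k$. However
$\varphi_\infty^*\omega-\omega|_C=dx_1\wedge dx_2$. This proves~(b).

\section{Proof of the main theorem}\label{sec:proof}

We place ourselves under the hypotheses of Theorem~\ref{thm:main}. We may assume
that $\varphi_\infty(0)=0$, that $\delta_k\leq1/4$ and that $A$ is open in $N$.
The map $\varphi_\infty$ is continuous by~(ii). By~(iii) and the compactness of
$N$, there exists $c>0$ such that
\begin{equation}\label{eq:lower}
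|\varphi_\infty(x)|\geq c\,|x|,\qquad\text{for all $x\in N$.}
\end{equation}
In \S\ref{ss:smooth}--\ref{ss:degree} we prove that $T(L)$ is Lagrangian, for a
given Lagrangian subspace $L\subset C$.

\subsection{}\label{ss:smooth}
We apply Lemma~\ref{lem:approx} to $\varphi_k$ and to the closure of
$N(\delta_k/2)$. After replacing $\delta_k$ by $\delta_k/2$, $\varepsilon_k$ by
$2\varepsilon_k$ and $U$ by a smaller neighborhood of $0$, we can assume that
$\varphi_k$ is a smooth symplectomorphism defined on the whole of $E$.

We set $r_k=(\varepsilon_k\sqrt{\delta_k})^{1/2}$. By~(ii) we have
\begin{equation}\label{eq:scales}
r_k\to0,\qquad\varepsilon_k/r_k\to0,\qquad r_k/\sqrt{\delta_k}\to0 .
\end{equation}

\subsection{}
We identify $E$ with $T^*L$ by means of the orthogonal decomposition
$E=L\oplus iL$. We choose a smooth function $K$ on $L$, supported in $L\cap N$,
which is equal to $1$ near the compact set $(L\cap(N\setminus A))\cup\{0\}$. This
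is possible because this set lies in the interior of $N$ in $C$.

Let $\Gamma_k\subset E\times T^*\R$ be the graph of the differential of the
function $(q,s)\mapsto\sqrt{\delta_k}\,s\,(K(q)-1)$ on $L\times\R$. We set
$$
\Lambda_k=r_k^{-1}\,(\varphi_k\times\id)(\Gamma_k).
$$
Now $\Gamma_k$ is the image of $L\times\R$ by a symplectomorphism, and the
conjugate of a symplectomorphism by a dilation is a symplectomorphism. Hence
$\Lambda_k$ is also the image of $L\times\R$ by a symplectomorphism. It is
parametrized by the map $j_k\cl L\times\R\to E\times\R^2$,
$$
j_k(q,s)=\Bigl(\frac1{r_k}\varphi_k\bigl(r_kq;\ \sqrt{\delta_k}\,r_k\,s\,
dK(r_kq)\bigr),\ s,\ \frac{\sqrt{\delta_k}}{r_k}\bigl(K(r_kq)-1\bigr)\Bigr).
$$

\subsection{}\label{ss:proper}
We set $j(q,s)=(Tq,s,0)$ and we claim that
\begin{itemize}
\item[(a)] $j_k\to j$ uniformly on compact sets,
\item[(b)] if $j_k(q_k,s_k)$ is bounded along a subsequence, then so is
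 $(q_k,s_k)$.
\end{itemize}

For $q$ bounded and $k$ large we have $K=1$ near $r_kq$. Then
$j_k(q,s)=(r_k^{-1}\varphi_k(r_kq),s,0)$, and~(a) follows from
$\varepsilon_k/r_k\to0$ and the differentiability of $\varphi_\infty$ at $0$.

To prove~(b) we set $x_k=r_kq_k$. The second component of $j_k$ shows that $s_k$
is bounded. The third one and~\eqref{eq:scales} show that $K(x_k)\to1$, so that
$x_k\in N$ for large $k$. The covector $p_k=\sqrt{\delta_k}\,r_k\,s_k\,dK(x_k)$ is
$o(\delta_k)$, again by~\eqref{eq:scales}. If $x_k\in A$, we thus have
$(x_k;p_k)\in A(\delta_k)$, and~(iv) gives $\varphi_k(x_k;p_k)\notin U$. This is
impossible for large $k$, since the first component of $j_k$ shows that
$\varphi_k(x_k;p_k)=O(r_k)$. Hence $x_k\in N\setminus A$ and $p_k=0$. We deduce
$$
|\varphi_\infty(x_k)|\leq|\varphi_k(x_k)|+\varepsilon_k=O(r_k),
$$
and $q_k$ is bounded by~\eqref{eq:lower}.

\subsection{}\label{ss:degree}
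We set $P=T(L)\times\R\times\{0\}$. The map $j$ is a linear isomorphism onto $P$,
which has dimension $n+1$. By~(a) and~(b) we have $\limsup\Lambda_k\subset P$.

Let $V\subset E\times\R^2$ be a Lagrangian subspace transversal to $P$ and let $D$
be its closed unit ball. By~(b) there is a closed ball $B\subset L\times\R$,
centered at $0$, whose interior contains $j_k^{-1}(D)$ for all large $k$. By~(a),
for large $k$ the linear homotopy from $j_k$ to $j$ keeps the image of $B$ away
from $\partial D$ and the image of $\partial B$ away from $D$. So the intersection
number of $\Lambda_k$ and $D$ is that of $P$ and $D$, that is, $1$ modulo $2$. By
Proposition~\ref{prop:limit}, $P$ is Lagrangian. Hence $T(L)$ is Lagrangian.

\subsection{}
We finish with the usual trick of taking a product with the identity. Let
$\Delta\subset\R^2$ be the closed unit disc. The maps $\varphi_k\times\id$ and
$\varphi_\infty\times\id$ satisfy (i)--(iv) for the coisotropic subspace
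$C\times\R^2$ and the set $N\times\Delta$. In~(iv) we take the neighborhoods
$$
(A\times\Delta)\cup(N\times\{z\in\Delta;\ |z|>1/2\})
\quad\text{and}\quad U\times\{|z|<1/4\}.
$$
By what precedes, $T\times\id$ sends any Lagrangian subspace contained in
$C\times\R^2$ to a Lagrangian subspace.

Let $u,v\in C$. We choose $u',v'\in\R^2$ with $\omega(u',v')=-\omega(u,v)$. The
vectors $(u,u')$, $(v,v')$ and the symplectic orthogonal of $C\times\R^2$ span an
isotropic subspace. Any Lagrangian subspace containing it lies in $C\times\R^2$.
We conclude that $\omega(Tu,Tv)+\omega(u',v')=0$, that is,
$\omega(Tu,Tv)=\omega(u,v)$. Theorem~\ref{thm:main} is proved. \qed

\subsection{Proof of Corollary~\ref{cor:limit}}
In Darboux charts we can assume that $x=0$ and that $S$ is a coisotropic linear
subspace $C$. Since $T$ is injective, there is a small closed ball $N\subset C$,
centered at $0$, on which $\varphi_\infty$ takes the value $\varphi_\infty(0)$
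only at $0$. By continuity, there exist a neighborhood $A$ of $\partial N$ in $N$
and $\delta>0$ such that the compact set $\varphi_\infty(\ol{A(\delta)})$ does not
contain $\varphi_\infty(0)$. Then~(iv) holds with $\delta_k=\delta$ for large $k$,
and Theorem~\ref{thm:main} applies. \qed

\begin{remark}\label{rem:GE}
In~\cite[Thm.~1.1]{Gu13} the $C^1$ symplectic maps $\varphi_k$ are not assumed to
be injective, but the limit $\varphi_\infty$ is a local diffeomorphism. Let
$B'\Subset B$ be balls such that $\varphi_\infty$ is injective on $\ol B$. For
large $k$ the degree of $\varphi_k|_B$ at any point of $\varphi_k(B')$ is $\pm1$.
All preimages count positively, so there is only one. Hence $\varphi_k$ is
injective on $B'$ and Corollary~\ref{cor:limit} applies.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:boundary}}
In Darboux charts we can assume that $E=E'\times\R^2$, with coordinates
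$(w,s,\sigma)$, that $x=0$ and that $\Omega=\{\sigma>0\}$ near a small closed ball
$B$ centered at $0$. We set $C=\{\sigma=0\}$. We choose a closed ball $N\subset C$,
centered at $0$ and contained in the interior of $B$, on which $\varphi_\infty$
takes the value $\varphi_\infty(0)$ only at $0$.

We first bend the boundary of $N$ into $\Omega$. Let $\mu\geq0$ be a smooth
function of $(w,s)$ with compact support, which vanishes near $0$ and is positive
on $\partial N$. For $\eta>0$ let $g_s$, with $g_0=\id$, be the Hamiltonian isotopy
of $E'$ generated by $\pm\eta\mu(\cdot,s)$. For the appropriate choice of sign, its
suspension
$$
\Theta(w,s,\sigma)=\bigl(g_s(w),\ s,\ \sigma+\eta\,\mu(g_s(w),s)\bigr)
$$
is a symplectomorphism of $E$. It is the identity on a neighborhood of $0$ which
does not depend on $\eta$, and it tends uniformly to the identity when $\eta\to0$.
For small $\eta$ we therefore have $\Theta(N)\subset\{\sigma\geq0\}$ and
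$\Theta(\partial N)\subset\{\sigma>0\}$, the set $\Theta(N)$ lies in the interior
of $B$, and $\psi_\infty=\varphi_\infty\circ\Theta|_N$ satisfies~(iii), with
differential $T$. We can then choose $A$ and $\delta$ such that
$\Theta(\ol{A(\delta)})$ lies in the interior of $B\cap\{\sigma\geq0\}$ and has an
image by $\varphi_\infty$ which avoids $\varphi_\infty(0)$.

By the hypothesis and Lemma~\ref{lem:approx}, there is a symplectomorphism
$\Phi_k$ of $E$ which is $1/k$-close to $\varphi_\infty$ on
$B\cap\{\sigma\geq1/k\}$. We set $\psi_k(z)=\Phi_k(\Theta(z)+(0,0,1/k))$. Since
$\varphi_\infty$ is uniformly continuous on $B\cap\{\sigma\geq0\}$, the maps
$\psi_k$ converge to $\varphi_\infty\circ\Theta$ uniformly on $N\cup A(\delta)$.
Hence Theorem~\ref{thm:main} applies to $\psi_k$ and $\psi_\infty$, with
$\delta_k=\delta$ and $k$ large. \qed

\begin{thebibliography}{AIKL25}

\bibitem[AIKL25]{AIKL25} T.~Asano, Y.~Ike, C.~Kuo and W.~Li,
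{\em $C^0$-rigidity of Legendrians and coisotropics via sheaf quantization,}
\texttt{arXiv:2510.01746}.

\bibitem[BO16]{BO16} L.~Buhovsky and E.~Opshtein,
{\em Some quantitative results in $C^0$ symplectic geometry,}
Invent. Math. {\bf 205}, p.~1--56 (2016).

\bibitem[Ch98]{Ch98} Yu.~Chekanov,
{\em Lagrangian intersections, symplectic energy, and areas of holomorphic
curves,} Duke Math. J. {\bf 95}, p.~213--226 (1998).

\bibitem[EH89]{EH89} I.~Ekeland and H.~Hofer,
{\em Symplectic topology and Hamiltonian dynamics,}
Math. Z. {\bf 200}, p.~355--378 (1989).

\bibitem[E87]{E87} Ya.~Eliashberg,
{\em A theorem on the structure of wave fronts and its application in symplectic
topology,} Funktsional. Anal. i Prilozhen. {\bf 21}, no.~3, p.~65--72 (1987).

\bibitem[Gr86]{Gr86} M.~Gromov,
{\em Partial differential relations,} Springer-Verlag (1986).

\bibitem[Gu13]{Gu13} S.~Guillermou,
{\em The Gromov-Eliashberg theorem by microlocal sheaf theory,}
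\texttt{arXiv:1311.0187}.

\bibitem[Gu23]{Gu23} S.~Guillermou,
{\em Sheaves and symplectic geometry of cotangent bundles,}
Ast\'erisque {\bf 440} (2023).

\bibitem[GKS12]{GKS12} S.~Guillermou, M.~Kashiwara and P.~Schapira,
{\em Sheaf quantization of Hamiltonian isotopies and applications to
nondisplaceability problems,} Duke Math. J. {\bf 161}, p.~201--245 (2012).

\bibitem[GV24]{GV24} S.~Guillermou and C.~Viterbo,
{\em The singular support of sheaves is $\gamma$-coisotropic,}
Geom. Funct. Anal. {\bf 34} (2024).

\bibitem[HLS15]{HLS15} V.~Humili\`ere, R.~Leclercq and S.~Seyfaddini,
{\em Coisotropic rigidity and $C^0$-symplectic geometry,}
Duke Math. J. {\bf 164}, p.~767--799 (2015).

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira,
{\em Sheaves on Manifolds,} Grundlehren der Math. Wiss. {\bf 292},
Springer-Verlag (1990).

\bibitem[LS94]{LS94} F.~Laudenbach and J.-C.~Sikorav,
{\em Hamiltonian disjunction and limits of Lagrangian submanifolds,}
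Internat. Math. Res. Notices, no.~4, p.~161--168 (1994).

\bibitem[Op09]{Op09} E.~Opshtein,
{\em $C^0$-rigidity of characteristics in symplectic geometry,}
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42}, p.~857--864 (2009).

\bibitem[RS18]{RS18} M.~Robalo and P.~Schapira,
{\em A lemma for microlocal sheaf theory in the $\infty$-categorical setting,}
Publ. Res. Inst. Math. Sci. {\bf 54}, p.~379--391 (2018).

\bibitem[Sc05]{Sc05} F.~Schlenk,
{\em Embedding problems in symplectic geometry,} de Gruyter (2005).

\bibitem[Us19]{Us19} M.~Usher,
{\em Local rigidity, symplectic homeomorphisms, and coisotropic submanifolds,}
\texttt{arXiv:1912.13043}.

\end{thebibliography}
\end{document}
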